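\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\Ht}{\tilde H}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\touch}{touch}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the compositional shuffle theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the compositional shuffle theorem of Carlsson
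and Mellit. Parking functions are written as words in $q$-commuting
variables, so that the combinatorial side becomes a twisted trace of a
product, with one factor for each part of the composition. An exchange
relation shows that these factors act as the Hall--Littlewood creation
operators. A symmetry and a triangularity then identify the trace with
$\nabla$. The Dyck path algebra is not used, and the only results
quoted are textbook properties of Hall--Littlewood and Macdonald
polynomials.
\end{abstract}

\maketitle

\section{Introduction}

The shuffle theorem expresses the Frobenius character of the diagonal
coinvariant algebra as a sum over parking functions. Haiman
\cite{Hai02} computed this character in terms of the operator $\nabla$
of \cite{BGHT99}, and Haglund, Haiman, Loehr, Remmel, and Ulyanov
\cite{HHLRU05} conjectured the expansion
\begin{equation}\label{eq:shuffle}
(-1)^n\nabla e_n=\sum_{\pi}\sum_{w\in\mathcal{WP}_\pi}
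t^{\area(\pi)}q^{\dinv(\pi,w)}x_w .
\end{equation}
The outer sum runs over Dyck paths of length $n$, and the inner one
over their labellings. Haglund, Morse, and Zabrocki \cite{HMZ12} later
predicted the contribution $D_\alpha(X;q,t)$ of the paths whose
returns to the diagonal are prescribed by a composition
$\alpha=(\alpha_1,\ldots,\alpha_l)$, namely
\begin{equation}\label{eq:comp}
\nabla C_{\alpha_1}\cdots C_{\alpha_l}(1)=D_\alpha(X;q,t),
\end{equation}
where the $C_a$ are creation operators for Hall--Littlewood
polynomials. All of these objects are defined in
Section~\ref{sec:statement}.

Carlsson and Mellit \cite{CM18} proved \eqref{eq:comp}; see also the
exposition \cite{HX17}. They construct two actions of the Dyck path
algebra on a tower of spaces, and an involution which exchanges them.
The other proofs of \eqref{eq:comp} that we know of, contained in the
generalizations \cite{Mel21,DM22,BHMPS25}, also rest on this algebra.
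For the coarser identity \eqref{eq:shuffle} there are several proofs
by different methods \cite{CM20,BHMPS23,KLO23}.

In this paper we prove \eqref{eq:comp} by computing in an algebra
$\cA$ whose generators commute up to a factor of $q$. It carries a
linear map $\tr$ to polynomials in the $x_i$, and the theorem is a
consequence of three facts:
\begin{enumerate}
\item There are elements $d_a\in\cA$ such that
$D_\alpha=\tr(d_{\alpha_1}\cdots d_{\alpha_l})$. This is a
restatement of the definitions (Proposition~\ref{prop:words}).
\item There is a linear map $\Phi$ from symmetric functions to $\cA$
with $\Phi(1)=1$ and $\Phi(C_af)=d_a\Phi(f)$
(Theorem~\ref{thm:creation}).
\item The composite $\tr\circ\,\Phi$ is $\nabla$
(Theorem~\ref{thm:nabla}).
\end{enumerate}
We have no need for the bounce statistic, Hecke operators, the
elliptic Hall algebra, or any commutation relation for $\nabla$. Even
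the symmetry of $D_\alpha$ in the $x_i$ is obtained along the way.

Several ingredients come from earlier work, although we prove each of
them here. The map $\Phi$ is built from sums over chains in a unit
interval order. That these sums commute is a form of the symmetry
theorem of Shareshian and Wachs \cite{SW16}, and was stated in
noncommuting variables by Hwang \cite{Hwa22}. Kim and Oh \cite{KO24}
used such sums in their proof of the Loehr--Warrington formula. In
\cite{KO26} they write the combinatorial side of the rational
compositional theorem as a determinant in chain operators, and then
use that theorem as an input to prove other formulas. Their
determinant is the closest precedent for Section~\ref{sec:exchange}.
Fact (3) is equivalent to the case $k=1$ of Theorem~A in Carlsson and
Mellit's later paper \cite{CM20}, and the plan of recognizing $\nabla$
by symmetry and triangularity is theirs. What we add is the
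intertwining relation (2), together with the observation that it
shortens the proof of (3): the triangularity can be read off from
$D_\alpha$, and no leading coefficient has to be computed.

\section{The compositional shuffle theorem}\label{sec:statement}

\subsection{Plethystic operators}

Let $\Lambda$ be the ring of symmetric functions over $\Q(q)$, and let
$\Lambda_\K$ be its extension to the field
$\K=\Q(q)((t))\supset\Q(q,t)$. Square brackets denote plethystic
substitution, which is linear over the coefficient field. We write
$\Exp[X]=\sum_{n\geq0}h_n[X]$, so that
$\Exp[-zX]=\sum_{n\geq 0}(-z)^ne_n[X]$, and $|_{z^a}$ stands for the
coefficient of $z^a$. The modified Macdonald polynomials
\[
\Ht_\mu=t^{n(\mu)}J_\mu[X/(1-t^{-1});q,t^{-1}],\qquad
n(\mu)=\sum_i(i-1)\mu_i,
\]
form a basis of $\Lambda_\K$. With the sign conventions of
\cite{CM18}, the operators in \eqref{eq:comp} are
\begin{align*}
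\nabla\Ht_\mu&=(-1)^{|\mu|}q^{n(\mu')}t^{n(\mu)}\Ht_\mu,\\
(C_af)[X]&=-q^{1-a}f[X+(q^{-1}-1)z^{-1}]\Exp[zX]\big|_{z^a}.
\end{align*}
We abbreviate $C_\alpha=C_{\alpha_1}\cdots C_{\alpha_l}$.

\subsection{Standard facts}

For partitions of the same size, the dominance relation
$\lambda\leq\mu$ is equivalent to $\lambda'\geq\mu'$, that is, to
\begin{equation}\label{eq:dominance}
\sum_i\max(\lambda_i-k,0)\leq\sum_i\max(\mu_i-k,0)
\qquad\text{for all }k\geq0.
\end{equation}
Let $W_\mu\subset\Lambda_\K$ be the span of the functions
$m_\lambda[X/(q-1)]$ with $\lambda\leq\mu$. The following four
statements are all that we shall quote.
\begin{enumerate}
\item[(F1)] The $C_\lambda(1)$ with $\lambda\leq\mu$ form a basis of
$W_\mu$.
\item[(F2)] The $\Ht_{\lambda'}$ with $\lambda\leq\mu$ form a basis of
$W_\mu$.
\item[(F3)] There are nonzero $\kappa_\mu\in\Q(q,t)$ such that
\[
\Exp\left[\frac{XY}{(1-q)(t-1)}\right]
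=\sum_\mu\kappa_\mu\Ht_\mu[X]\Ht_\mu[Y].
\]
\item[(F4)] $\Ht_\mu[1]=1$ and
$\Ht_\mu[-1]=(-1)^{|\mu|}q^{n(\mu')}t^{n(\mu)}$.
\end{enumerate}

Let us locate them in \cite{Mac95}. Composing the operators $C_a$
gives
\[
C_\lambda(1)=(-1)^lq^{l-|\lambda|}\prod_{i=1}^l\Exp[z_iX]
\prod_{i<j}\frac{1-z_j/z_i}{1-q^{-1}z_j/z_i}\bigg|_{z^\lambda},
\]
where $l$ is the length of $\lambda$. By III~(2.15), this says that
$C_\lambda(1)[(q-1)X]$ is $(-q)^l$ times the Hall--Littlewood
polynomial $Q_\lambda(X;q^{-1})$. So (F1) is the triangularity of these
polynomials in the monomial basis, III~(2.6) and (2.11). Similarly,
the duality $\Ht_{\lambda'}(X;q,t)=\Ht_\lambda(X;t,q)$ shows that
$\Ht_{\lambda'}[(q-1)X]$ is a nonzero multiple of
$J_\lambda(X;t,q^{-1})$, so (F2) is the triangularity VI~(4.7).
Finally, (F3) is the Cauchy identity VI~(4.13), and (F4) consists of
the lowest and highest coefficients in the specialization VI~(8.8),
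\[
\Ht_\mu[1-z]=\prod_{(i,j)\in\mu}(1-q^{j-1}t^{i-1}z).
\]
See \cite{GHT99} for these properties in the notation $\Ht_\mu$.

\subsection{Parking functions}

A Dyck path $\pi$ of length $n$ is determined by its area sequence
$a=(a_1,\ldots,a_n)$, where $a_j$ counts the whole cells between the
path and the diagonal in row $j$. The sequences that occur are those
with $a_1=0$ and $0\leq a_{j+1}\leq a_j+1$, and
$\area(\pi)=\sum_ja_j$. Cutting $a$ just before each zero divides it
into \emph{blocks}, whose lengths form the composition $\touch(\pi)$.
The set of word parking functions on $\pi$ is
\[
\mathcal{WP}_\pi=\{w\in\Z_{>0}^n:\ w_j>w_{j+1}
\text{ whenever }a_{j+1}=a_j+1\}.
\]
For any $a\in\Z_{\geq0}^n$ and $w\in\Z_{>0}^n$, let $\dinv(a,w)$ be the
number of pairs $j<k$ such that
\begin{equation}\label{eq:dinv}
(a_j=a_k\text{ and }w_j>w_k)\qquad\text{or}\qquad
(a_j=a_k+1\text{ and }w_j<w_k).
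\end{equation}
We write $\dinv(\pi,w)$ when $a$ is the area sequence of $\pi$. With
$x_w=x_{w_1}\cdots x_{w_n}$, the right hand side of \eqref{eq:comp} is
\[
D_\alpha(X;q,t)=\sum_{\touch(\pi)=\alpha}\ \sum_{w\in\mathcal{WP}_\pi}
t^{\area(\pi)}q^{\dinv(\pi,w)}x_w .
\]

It is enough to prove \eqref{eq:comp} in the variables
$x_1,\ldots,x_N$ for every $N\geq|\alpha|$. From now on we fix $N$, and
all labels $w_j$ lie in $\{1,\ldots,N\}$.

\section{Parking functions in $q$-commuting variables}

\subsection{The algebra and its trace}

We call positive integers \emph{letters}. The letter $aN+i$, where
$1\leq i\leq N$, has \emph{level} $a$ and \emph{label} $i$.

\begin{defn}
Consider variables $u_1,u_2,\ldots$ subject to
\[
u_ru_p=q\,u_pu_r\quad(0<r-p<N),\qquad u_ru_p=u_pu_r\quad(r-p\geq N).
\]
Let $\cA$ be the graded algebra whose elements of degree $n$ are the
possibly infinite $\Q(q)$-linear combinations of the \emph{ordered
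monomials} $u^c=u_1^{c_1}u_2^{c_2}\cdots$ with $|c|=\sum_pc_p=n$. Define
$\tr:\cA\to\K[x_1,\ldots,x_N]$ by expanding in ordered monomials and
then substituting $u_{aN+i}\mapsto t^ax_i$.
\end{defn}

Products make sense because a monomial has finitely many
factorizations. The map $\tr$ makes sense because only finitely many
monomials of a given degree produce a given power of $t$. Sorting an
arbitrary word gives
\begin{equation}\label{eq:word}
\tr(u_{a_1N+w_1}\cdots u_{a_nN+w_n})
=t^{a_1+\cdots+a_n}q^{\dinv(a,w)}x_w,
\end{equation}
since \eqref{eq:dinv} says precisely that the letters $p_j=a_jN+w_j$
satisfy $0<p_j-p_k<N$.

Let $\sigma$ be the endomorphism of $\cA$ given by
$u_p\mapsto u_{p+N}$. Then $\tr$ is a trace twisted by $\sigma$:

\begin{lem}\label{lem:trace}
If $A,B\in\cA$ and $A$ is homogeneous of degree $k$, then
\[
\tr(\sigma(A)B)=t^k\tr(BA).
\]
\end{lem}

\begin{proof}
Moving one letter at a time, we may assume that $A=u_p$ and $B=u^c$.
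Sorting either $u_{p+N}u^c$ or $u^cu_p$ produces the factor
$q^{c_{p+1}+\cdots+c_{p+N-1}}$. The letters $p+N$ and $p$ have the same
label, and their levels differ by one.
\end{proof}

\subsection{Blocks}

In a word $p_1\cdots p_n$, call the $j$-th step \emph{long} if
$p_{j+1}\geq p_j+N$, and \emph{short} otherwise. For $a\geq1$ let
\[
d_a=\sum u_{p_1}\cdots u_{p_a},
\]
summed over the words in which all steps are short and $p_1$ is the
one and only letter of level $0$.

\begin{prop}\label{prop:words}
We have $D_\alpha=\tr(d_{\alpha_1}\cdots d_{\alpha_l})$.
\end{prop}

\begin{proof}
Write $p_j=a_jN+w_j$. The $j$-th step is short if and only if either
$a_{j+1}\leq a_j$, or $a_{j+1}=a_j+1$ and $w_j>w_{j+1}$. So the pairs
$(\pi,w)$ correspond to the words which begin at level $0$ and have
only short steps. A step ending at level $0$ is always short, so the
blocks of such a word can be chosen independently. Now apply
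\eqref{eq:word}.
\end{proof}

\begin{example}
For $N=2$ we have $d_1=u_1+u_2$ and $d_2=u_2u_3$. Thus
$D_{(1,1)}=x_1^2+(1+q)x_1x_2+x_2^2$ and $D_{(2)}=tx_1x_2$, which add up to
$\nabla e_2=s_2+(q+t)s_{11}$.
\end{example}

\subsection{Chains}

A \emph{chain} is a finite set $I$ of letters, any two of which differ
by at least $N$. Equivalently, it is a word with only long steps. Put
$u_I=\prod_{p\in I}u_p$ and
\[
E_p(z)=\sum_{\text{chains }I\subset\{p,p+1,\ldots\}}(-z)^{|I|}u_I .
\]
The series that matter most are
\[
E(z)=E_1(z),\qquad F(z)=E_{N+1}(z)=\sigma(E(z)),\qquad G(z)=E(z)-F(z).
\]
They determine $d(z)=\sum_{a\geq1}d_az^a$ through a cancellation in the
style of Cartier and Foata \cite{CF69}.

\begin{lem}\label{lem:inversion}
We have $d(z)F(z)=-G(z)$.
\end{lem}

\begin{proof}
Fix $n\geq1$, and consider words of length $n$ in which the first
letter, and no other, has level $0$. For $1\leq a\leq n$, let
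$S_a\in\cA$ be the sum of those whose first $a-1$ steps are short and
whose remaining steps are long. Put $S_{n+1}=0$. In the product
$d_a\cdot F(z)|_{z^{n-a}}$ the $a$-th step, if there is one, is
unrestricted. This product is therefore $(-1)^{n-a}(S_a+S_{a+1})$. The
sum over $a$ telescopes to $(-1)^{n-1}S_1=-G(z)|_{z^n}$.
\end{proof}

\section{Exchange relations}\label{sec:exchange}

\subsection{Commutation of chains}

For $p\leq r\leq p+N$, write $G_{p,r}=E_p-E_r$. A chain has at most one
letter in the interval $[p,r)$, and $G_{p,r}$ collects the terms of
$E_p$ which have exactly one. In particular,
\begin{equation}\label{eq:pass}
E_r(z)\,u_s=u_s\bigl(E_{s+N}(z)+q\,G_{r,s+N}(z)\bigr)
\qquad(s<r\leq s+N).
\end{equation}

\begin{lem}\label{lem:commute}
For $p\leq r\leq p+N$, the following series are symmetric in $z$
and~$y$:
\begin{align*}
\mathsf A_p&=E_p(z)E_p(y),\\
\mathsf B_{p,r}&=E_r(z)G_{p,r}(y)+G_{p,r}(z)E_r(y),\\
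\mathsf C_{p,r}&=z\,E_r(z)G_{p,r}(y)+qy\,G_{p,r}(z)E_r(y).
\end{align*}
\end{lem}

\begin{proof}
A monomial involves finitely many letters, so we may set $u_s=0$ for
all large $s$. The lemma is then trivial for large $p$, and we use
downward induction on $p$.

From $E_p(z)=E_{p+1}(z)-zu_pE_{p+N}(z)$ and \eqref{eq:pass} we get
\[
\mathsf A_p=\mathsf A_{p+1}+\bigl(zy\,u_p^2-(z+y)u_p\bigr)\mathsf A_{p+N}
-u_p\,\mathsf C_{p+1,p+N},
\]
so $\mathsf A_p$ is symmetric. Hence so is $\mathsf B_{p,r}$, which is
the part of $\mathsf A_p$ of total degree one in $u_p,\ldots,u_{r-1}$.
Finally, we have $G_{p,r}(z)=-z\sum_{s=p}^{r-1}u_sE_{s+N}(z)$.
Substituting this into $\mathsf C_{p,r}$ and moving $u_s$ to the left by
\eqref{eq:pass} gives
\[
\mathsf C_{p,r}=-zy\sum_{s=p}^{r-1}u_s
\bigl((1+q)\mathsf A_{s+N}+q\,\mathsf B_{r,s+N}\bigr).
\]
The sum is empty unless $r>p$, in which case the induction hypothesis
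applies to every term.
\end{proof}

\begin{prop}\label{prop:exchange}
For $a\geq1$ we have
\begin{gather}
(d_a-qy\,d_{a+1})F(y)=F(y)(d_a-y\,d_{a+1}),\label{eq:ex1}\\
d_a=-q^{1-a}F(z)^{-1}E(z)\big|_{z^a}.\label{eq:ex2}
\end{gather}
\end{prop}

\begin{proof}
Take $(p,r)=(1,N+1)$, and compute $z\,\mathsf B_{p,r}-\mathsf C_{p,r}$
before and after exchanging $z$ and $y$ in $\mathsf B_{p,r}$ and
$\mathsf C_{p,r}$. The result is
\[
(z-qy)G(z)F(y)=(z-y)F(y)G(z)+(1-q)z\,G(y)F(z).
\]
Multiply on the right by $-F(z)^{-1}$, which commutes with $F(y)$. By
Lemma~\ref{lem:inversion},
\[
(z-qy)\,d(z)F(y)=(z-y)F(y)\,d(z)+(q-1)z\,G(y).
\]
The coefficient of $z^{a+1}$ is \eqref{eq:ex1}. Setting $z=qy$ instead
gives $F(y)d(qy)=-qG(y)$. Thus $d(qy)=q-qF(y)^{-1}E(y)$, which is
\eqref{eq:ex2}.
\end{proof}

\subsection{Creation operators}

By Lemma~\ref{lem:commute} the coefficients of $E(z)$ commute. So there
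is a homomorphism of graded algebras
\[
\varphi:\Lambda\to\cA,\qquad\varphi(\Exp[-zX])=E(z),
\]
which sends $e_k$ to the sum of the chains of size $k$. Here and below,
maps are applied coefficientwise in the auxiliary variables.

\begin{defn}
For $f\in\Lambda$, write $f[X'-X]=\sum_if'_i[X']f''_i[X]$ with
homogeneous $f'_i,f''_i\in\Lambda$, and set
\[
\Phi(f)=\sum_i\sigma(\varphi(f'_i))\,\varphi(f''_i).
\]
\end{defn}

The map $\Phi$ is linear, but it is not multiplicative: it places every
$F$ to the left of every $E$. The cost of restoring this order is
exactly the plethystic shift in $C_a$.

\begin{thm}\label{thm:creation}
For $a\geq1$ and $f\in\Lambda$, we have $\Phi(C_af)=d_a\Phi(f)$.
\end{thm}

\begin{proof}
Let $Y=y_1+\cdots+y_k$. As $k$ varies, the coefficients of $\Exp[-XY]$
span $\Lambda$, so we may take $f=\Exp[-XY]$. Put
$E_Y=\prod_iE(y_i)$ and $F_Y=\prod_iF(y_i)$. By definition,
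\[
\Phi(f)=F_YE_Y^{-1},\qquad
\Phi(f\Exp[zX])=F_Y\,F(z)^{-1}E(z)\,E_Y^{-1}.
\]
Since $f[X+(q^{-1}-1)z^{-1}]=f\sum_{j\geq 0}h_j[(q-1)Y](qz)^{-j}$, we
have
\[
C_af=\sum_{j\geq0}h_j[(q-1)Y]\cdot
\bigl(-q^{1-a-j}f\Exp[zX]\big|_{z^{a+j}}\bigr).
\]
Applying $\Phi$ and using \eqref{eq:ex2}, we obtain
\[
\Phi(C_af)=F_Y\sum_{j\geq0}h_j[(q-1)Y]\,d_{a+j}\,E_Y^{-1}.
\]
It remains to see that
\[
d_aF_Y=F_Y\sum_{j\geq0}h_j[(q-1)Y]\,d_{a+j}.
\]
Iterating \eqref{eq:ex1} gives
$d_aF(y)=F(y)\sum_{j\geq0}(qy)^j(d_{a+j}-y\,d_{a+j+1})$. This is the
case $k=1$, because $h_j[(q-1)y]=(q^j-q^{j-1})y^j$ for $j>0$. The
general case follows by passing the factors $F(y_i)$ one at a time and
using $h_j[A+B]=\sum_ih_i[A]h_{j-i}[B]$.
\end{proof}

Extend $\tr\circ\,\varphi$ and $\tr\circ\,\Phi$ to $\K$-linear maps
\[
\tau,\ \Psi:\Lambda_\K\to\K[x_1,\ldots,x_N],
\]
respectively.

\begin{cor}\label{cor:Psi}
For every composition $\alpha$ and every $f\in\Lambda_\K$,
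\[
\Psi(C_\alpha(1))=D_\alpha,\qquad\Psi(f)=\tau(f[(t-1)X]).
\]
\end{cor}

\begin{proof}
The first identity combines Theorem~\ref{thm:creation} with
Proposition~\ref{prop:words}. For the second we may assume
$f\in\Lambda$, and then Lemma~\ref{lem:trace} gives
\[
\Psi(f)=\sum_it^{\deg f'_i}\tr\bigl(\varphi(f''_i)\varphi(f'_i)\bigr)
=\tau\Bigl(\sum_if'_i[tX]f''_i[X]\Bigr)=\tau(f[tX-X]).\qedhere
\]
\end{proof}

\section{The operator $\nabla$}\label{sec:nabla}

Fix a degree $n\leq N$, and identify symmetric functions of degree $n$
with their restrictions to $x_1,\ldots,x_N$. We will show that the
matrix of $\Psi$ in the Macdonald basis is triangular, and symmetric up
to nonzero scalars. It must then be diagonal.

\subsection{The Cauchy kernel}

For a finitely supported family $c$ of nonnegative integers, let
$(q)_c$ be the product of $(1-q)(1-q^2)\cdots(1-q^k)$ over the entries
$k$ of $c$. Define
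\[
\Omega(z)=\sum_c\frac{z^{|c|}u^c}{(q)_c}.
\]

\begin{lem}\label{lem:Omega}
We have $\varphi(\Exp[zX/(1-q)])=\Omega(z)$.
\end{lem}

\begin{proof}
The equation $H(qz)=H(z)E(z)$ has a unique power series solution with
$H(0)=1$, and the left hand side is such a solution. We check that
$\Omega$ is one too. The coefficient of $z^{|c|}u^c/(q)_c$ in
$\Omega(z)E(z)$ is $T_1$, where
\[
T_p=\sum_{\text{chains }I\subset\{p,p+1,\ldots\}}\ \prod_{r\in I}
(q^{c_r}-1)\,q^{c_{r+1}+\cdots+c_{r+N-1}} .
\]
Indeed, if $u_r$ is taken from $E(z)$, then the sign and the change in
the denominator contribute $q^{c_r}-1$, and moving $u_r$ into place
contributes the power of $q$. We have $T_p=1$ for large $p$, and
\[
T_p=T_{p+1}+(q^{c_p}-1)\,q^{c_{p+1}+\cdots+c_{p+N-1}}\,T_{p+N}.
\]
By downward induction $T_p=q^{c_p+c_{p+1}+\cdots}$. So $T_1=q^{|c|}$, as
required.
\end{proof}

With $Y=y_1+\cdots+y_N$, it follows that
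\begin{equation}\label{eq:kernel}
\Omega(y_1)\cdots\Omega(y_N)
=\varphi\left(\Exp\left[\frac{XY}{1-q}\right]\right)
=\sum_\lambda(-1)^{|\lambda|}m_\lambda\left[\frac{Y}{q-1}\right]
\varphi(e_\lambda).
\end{equation}
The first equality will give the symmetry, and the second the
triangularity.

\subsection{Symmetry}

\begin{prop}\label{prop:symmetry}
For $\mu\vdash n$, the polynomial $\Psi(\Ht_\mu)$ is symmetric. If we
write $\Psi(\Ht_\mu)=\sum_{\nu\vdash n}\psi_{\nu\mu}\Ht_\nu$, then
$\kappa_\mu\psi_{\nu\mu}=\kappa_\nu\psi_{\mu\nu}$.
\end{prop}

\begin{proof}
Let $K(x;y)=\tr(\Omega(y_1)\cdots\Omega(y_N))$. By \eqref{eq:kernel},
Corollary~\ref{cor:Psi} and (F3),
\begin{equation}\label{eq:K}
K(x;y)=\Psi\left(\Exp\left[\frac{XY}{(1-q)(t-1)}\right]\right)
=\sum_\mu\kappa_\mu\,\Psi(\Ht_\mu)(x)\,\Ht_\mu(y).
\end{equation}
We can also expand the product directly. If $c_{a,i,j}$ denotes the
exponent of $u_{aN+i}$ in the term taken from $\Omega(y_j)$, then
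\[
K(x;y)=\sum_c\frac{q^{\delta(c)}}{(q)_c}
\prod_{a,i,j}(t^ax_iy_j)^{c_{a,i,j}},
\]
where the power of $q$ comes from sorting:
\[
\delta(c)=\sum_{a\geq0}\ \sum_{i<i'}\ \sum_{j<j'}
\bigl(c_{a,i',j}\,c_{a,i,j'}+c_{a+1,i,j}\,c_{a,i',j'}\bigr).
\]
Both $\delta(c)$ and $(q)_c$ are unchanged by the transposition
$c_{a,i,j}\mapsto c_{a,j,i}$. Therefore $K(x;y)=K(y;x)$.

By \eqref{eq:K}, $K$ is symmetric in the $y_j$, so it is also symmetric
in the $x_i$. The $\Ht_\mu(y)$ with $\mu\vdash n$ are linearly
independent because $n\leq N$, so each $\Psi(\Ht_\mu)$ is symmetric.
For the last claim, compare the coefficients of $\Ht_\nu(x)\Ht_\mu(y)$
in $K(x;y)=K(y;x)$.
\end{proof}

\subsection{Triangularity}

The next proof adapts two devices from \cite{CM18}: a commutator
removes the inequality between stacked labels, and a plethystic
substitution turns arbitrary labellings into non-attacking ones.

\begin{prop}\label{prop:triangular}
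For every partition $\mu\vdash n$, we have $D_\mu\in W_\mu$.
\end{prop}

\begin{proof}
Put $U_a=\sum_{i=1}^Nu_{aN+i}$, and for $a\leq a'$ let
\[
U_{a,a'}=\sum_{N\geq i_a>\cdots>i_{a'}\geq1}
u_{aN+i_a}\,u_{(a+1)N+i_{a+1}}\cdots u_{a'N+i_{a'}}
\]
be the sum over the labellings of a column. The variable
$u_{(a'+1)N+i}$ commutes with a term of this sum if $i\geq i_{a'}$, and
otherwise commutes with it up to a factor of $q$. Hence
\[
U_{a,a}=U_a,\qquad
(q-1)U_{a,a'+1}=U_{a'+1}U_{a,a'}-U_{a,a'}U_{a'+1}.
\]
The sum of the words belonging to a fixed Dyck path is a product of
elements $U_{a,a'}$, one for each column. So $D_\mu$ is a
$\Q(q)$-linear combination of the polynomials
\[
\tr(U_{b_1}\cdots U_{b_n})=t^{b_1+\cdots+b_n}L_b,\qquad
L_b=\sum_{w\in\{1,\ldots,N\}^n}q^{\dinv(b,w)}x_w,
\]
where $b$ is a rearrangement of the area sequence of a path with touch
composition $\mu$. We claim that each such $L_b$ lies in $W_\mu$.

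Let $v$ be the ordered monomial in the $n$ distinct letters
$r_j=b_jN+j$. To obtain $v$ in $\Omega(x_1)\cdots\Omega(x_N)$, we choose
for each $j$ the factor $\Omega(x_{w_j})$ which supplies $r_j$. For
$j<k$, the letters $r_j$ and $r_k$ differ by less than $N$ in two cases:
either $b_j=b_k$, and $r_k$ is the larger, or $b_j=b_k+1$, and $r_j$ is
the larger. Such a pair contributes $q$ when the larger letter comes
from an earlier factor, which is condition \eqref{eq:dinv}. The
coefficient of $v$ is therefore $(1-q)^{-n}L_b$, and \eqref{eq:kernel}
gives
\[
L_b=(q-1)^n\sum_{\lambda\vdash n}m_\lambda[X/(q-1)]\cdot
\varphi(e_\lambda)\big|_v .
\]

Suppose that $\varphi(e_\lambda)|_v\neq0$. Then the letters $r_j$ can be
divided into chains of sizes $\lambda_1,\lambda_2,\ldots$. A chain has
at most one letter on each level, so at most $k$ letters of level less
than $k$. On the other hand, a block of an area sequence which reaches
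level $k$ must contain each of the levels $0,\ldots,k-1$. These two
remarks show that
\[
\sum_i\max(\lambda_i-k,0)\ \leq\ \#\{j:b_j\geq k\}\ \leq\
\sum_i\max(\mu_i-k,0)
\]
for all $k\geq0$. By \eqref{eq:dominance}, $\lambda\leq\mu$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:nabla}
On symmetric functions of degree $n\leq N$, we have $\Psi=\nabla$.
\end{thm}

\begin{proof}
For partitions $\lambda\leq\mu$ of $n$, Corollary~\ref{cor:Psi} and
Proposition~\ref{prop:triangular} give
$\Psi(C_\lambda(1))=D_\lambda\in W_\lambda\subset W_\mu$. By (F1),
$\Psi$ preserves every $W_\mu$. By (F2), this means that
$\psi_{\nu\mu}\neq0$ implies $\nu'\leq\mu'$. But by
Proposition~\ref{prop:symmetry}, $\psi_{\nu\mu}\neq0$ also implies
$\psi_{\mu\nu}\neq0$, and so $\mu'\leq\nu'$. Thus
$\Psi(\Ht_\mu)=\psi_{\mu\mu}\Ht_\mu$.

To find the eigenvalue, set $x_1=1$ and $x_2=\cdots=x_N=0$. Only the
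letters with label $1$ survive. Their variables commute, and every
finite set of them is a chain. So $\tr$ becomes an algebra homomorphism
which sends $E(z)$ to
\[
\prod_{a\geq0}(1-zt^a)=\Exp[-z/(1-t)].
\]
Consequently $\tau(f)$ specializes to $f[1/(1-t)]$, and $\Psi(f)$
specializes to $f[-1]$ by Corollary~\ref{cor:Psi}. Taking $f=\Ht_\mu$,
we find $\psi_{\mu\mu}\Ht_\mu[1]=\Ht_\mu[-1]$. By (F4), $\psi_{\mu\mu}$
is the eigenvalue of $\nabla$ on $\Ht_\mu$.
\end{proof}

\begin{thm}[The compositional shuffle theorem]\label{thm:main}
For every composition $\alpha=(\alpha_1,\ldots,\alpha_l)$,
\[
\nabla C_{\alpha_1}\cdots C_{\alpha_l}(1)=D_\alpha(X;q,t).
\]
\end{thm}

\begin{proof}
In any number $N\geq|\alpha|$ of variables, Theorem~\ref{thm:nabla},
Theorem~\ref{thm:creation} and Proposition~\ref{prop:words} give in turn
\[
\nabla C_\alpha(1)=\tr\Phi(C_\alpha(1))
=\tr(d_{\alpha_1}\cdots d_{\alpha_l})=D_\alpha.\qedhere
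\]
\end{proof}

\begin{rem}
The original identity \eqref{eq:shuffle} needs no further input. By
Lemma~\ref{lem:inversion},
\[
\sum_\alpha z^{|\alpha|}d_{\alpha_1}\cdots d_{\alpha_l}
=(1-d(z))^{-1}=F(z)E(z)^{-1}=\Phi(\Exp[-zX]),
\]
and it suffices to apply $\tr$ to the coefficient of $z^n$.
\end{rem}

\end{document}
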